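\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of Doctor-Optimal Stability\\
in Unitary Many-to-Many Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider unitary many-to-many markets with contracts in which doctors are
substitutable, hospitals are unilaterally substitutable, and rejected
contracts are irrelevant. \citet{Yang2026} proved that the doctor-proposing
cumulative offer process always ends at the doctor-optimal stable allocation.
We give a short, self-contained proof from one invariant: a rejected offer is
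not chosen from any menu that contains the offers made so far. The same
invariant identifies the outcome with the greatest weakly
hospital-quasi-stable allocation and shows that it is hospital-pessimal.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In matching with contracts, a doctor and a hospital can be matched on several
alternative terms \citep{HM2005}. We consider many-to-many markets that are
unitary on both sides, so that an agent may have many partners but chooses at
most one contract with each.

Our subject is the main theorem of \citet[Theorem~1]{Yang2026}. Suppose that
doctors are substitutable, hospitals are unilaterally substitutable, and all
agents satisfy irrelevance of rejected contracts. Then, whatever the order of
proposals, the cumulative offer process ends at a stable allocation \(Y^*\)
such that
\[
C_D(Y^*\cup Y)=Y^*
\qquad\text{for every stable allocation }Y.
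\]
\citet{HK2010} obtained doctor-optimality for unit-demand doctors.
\citet{Kasuya2021} showed that their hospital condition is necessary in the
maximal-domain sense, and \citet[Example~3]{BH2026} showed that the conclusion
can fail in nonunitary markets.

The obstacle is that a unilaterally substitutable hospital may reject a
contract from one menu and choose it from a larger one. Yang overcomes it with
two propositions and four lemmas, proved in three appendices. He converts
unilateral substitutability into substitutability across doctors,
characterizes stability by a fixed-point equation, and rules out revived
contracts by infinite descent on proposal dates. He then identifies the
terminal set of offers and uses a separate comparison of contracts to show
that no stable contract is rejected.

Our proof replaces these steps with two brief lemmas. The first says that the
obstacle does not arise if the smaller menu has at most one contract per
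doctor--hospital pair. The offers still alive at any step form such a menu,
because the doctors demand them simultaneously. This yields the second lemma:
a rejected offer is rejected from \emph{every} menu containing the offers made
so far, whether or not the process ever reaches that menu. Taking the menu to
be the set of offers gives stability. Adding a stable allocation to it gives
optimality. Both conclusions follow directly from the definition of blocking.

The ingredients have precedents. The outline, in which offers remain open,
rejections are final, and no stable contract is rejected, is that of
\citet{GS1962} and \citet{Roth1984}. The closest argument is the many-to-one
proof of \citet{HK2010} that rejected contracts are never held again, with the
role of irrelevance of rejected contracts clarified by \citet{AS2012}. Our
first lemma isolates their way of using unilateral substitutability. It is
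also a special case of an equivalence of \citet{BH2026}, and we prove it
directly. What we add is the invariant over all larger menus. It accommodates
doctors with several partners, and it lets a single use of the hospital
condition serve for both stability and optimality.

Section~\ref{sec:model} sets out the model and the first lemma.
Section~\ref{sec:COP} establishes the invariant and completes the proof of the
theorem. Sections~\ref{sec:weak} and~\ref{sec:consequences} apply the
invariant to weak hospital-quasi-stability, hospital pessimality, and
nonunitary hospitals. Section~\ref{sec:conclusion} concludes.

\section{Model and stability}
\label{sec:model}

\subsection{Environment and choice behavior}

Let \(D\), \(H\), and \(X\) be finite sets of doctors, hospitals, and
contracts. Contract \(x\) is between doctor \(d(x)\) and hospital \(h(x)\).
Subsets of \(X\) are called allocations or menus. For \(Y\subseteq X\), let
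\(Y_a\) be the set of contracts in \(Y\) that involve agent \(a\), and let
\(d(Y):=\{d(x):x\in Y\}\). A set of contracts is \emph{unitary} if it has at
most one contract for each doctor--hospital pair.

Agent \(a\) chooses \(C_a(Y)=C_a(Y_a)\subseteq Y_a\) from the menu \(Y\). The
choice function \(C_a\)
\begin{itemize}
\item is \emph{unitary} if all its values are unitary;
\item satisfies \emph{irrelevance of rejected contracts} (IRC) if
\(C_a(Z)\subseteq Y\subseteq Z\) implies \(C_a(Y)=C_a(Z)\);
\item is \emph{substitutable} if \(Y\subseteq Z\) implies
\(C_a(Z)\cap Y\subseteq C_a(Y)\).
\end{itemize}
Hospital \(h\) is \emph{unilaterally substitutable} if
\[
z\in C_h(Y\cup\{x,z\})
\quad\Longrightarrow\quad
z\in C_h(Y\cup\{z\})
\]
whenever \(x,z\in X_h\), \(Y\subseteq X_h\), and \(d(z)\notin d(Y)\).

\begin{assumption}
\label{ass:main}
All choice functions are unitary and satisfy IRC. Doctors are substitutable,
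and hospitals are unilaterally substitutable.
\end{assumption}

This is the assumption of \citet{Yang2026}, and we maintain it except in
Section~\ref{sec:nonunitary}. Put
\[
C_D(Y):=\bigcup_{d\in D}C_d(Y),
\qquad
C_H(Y):=\bigcup_{h\in H}C_h(Y).
\]
Each contract has exactly one agent on each side. Hence \(C_D\) and \(C_H\)
are unitary and satisfy IRC, and \(C_D\) is substitutable.

\begin{lemma}[Unitary menus]
\label{lem:unitary}
If \(L\subseteq Z\subseteq X\) and \(L\) is unitary, then
\(C_H(Z)\cap L\subseteq C_H(L)\).
\end{lemma}

\begin{proof}
Let \(z\in C_H(Z)\cap L\), \(h:=h(z)\), and \(W:=L_h\cup C_h(Z)\). By IRC,
\(z\in C_h(W)\). Both \(L_h\) and \(C_h(Z)\) are unitary and contain \(z\), so
no other contract in \(W\) involves \(d(z)\). Delete the contracts of
\(W\setminus L\) one at a time. By unilateral substitutability, \(z\) is still
chosen after each deletion. Hence \(z\in C_h(L)\).
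\end{proof}

\subsection{Stability and revealed optimality}

Call \(Y\) \emph{individually rational} if \(C_D(Y)=C_H(Y)=Y\). It is
\emph{blocked} by a nonempty \(B\subseteq X\setminus Y\) if
\[
B\subseteq C_D(Y\cup B)\cap C_H(Y\cup B),
\]
and it is \emph{stable} if it is individually rational and not blocked.

The doctor Blair order \citep{Blair1988} compares allocations fixed by
\(C_D\):
\[
Y\succeq_D^B Y'
\quad\Longleftrightarrow\quad
C_D(Y\cup Y')=Y.
\]
A greatest stable allocation in this order is called \emph{doctor-optimal}.
There is at most one, since any two would both equal the doctors' choice from
their union.

\section{The doctor-proposing cumulative offer process}
\label{sec:COP}

\subsection{The process}

The process records offers \(O^t\) and rejections \(R^t\), starting from
\(O^0=R^0=\emptyset\). It stops at \(t\) if
\(C_D(X\setminus R^t)\subseteq O^t\). Otherwise, an arbitrary contract
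\(x_{t+1}\in C_D(X\setminus R^t)\setminus O^t\) is proposed, and
\[
O^{t+1}:=O^t\cup\{x_{t+1}\},
\qquad
R^{t+1}:=R^t\cup\bigl(O^{t+1}\setminus C_H(O^{t+1})\bigr).
\]
Thus \(R^t\subseteq O^t\), and both sets grow with \(t\). As \(X\) is finite,
the process stops at some \(t^*\). Its outcome is \(Y^*:=C_H(O^{t^*})\).

Fix a trajectory. For \(t\leq t^*\), define the \emph{live offers}
\(L^t:=O^{t+1}\setminus R^t\), with the convention \(O^{t^*+1}:=O^{t^*}\).
Each contract in \(L^t\) belongs to \(X\setminus R^t\), and when proposed it
was chosen by its doctor from a superset of \(X\setminus R^t\).
Substitutability gives
\begin{equation}
\label{eq:live}
L^t\subseteq C_D(X\setminus R^t).
\end{equation}
In particular, \(L^t\) is unitary.

\begin{lemma}[Rejections persist in all larger menus]
\label{lem:invariant}
For every \(t\leq t^*\),
\[
O^t\subseteq Z\subseteq X
\quad\Longrightarrow\quad
C_H(Z)\cap R^t=\emptyset.
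\]
\end{lemma}

\begin{proof}
The case \(t=0\) is trivial. Assume the claim for some \(t<t^*\). Applied to
the menu \(O^{t+1}\), it gives \(C_H(O^{t+1})\subseteq L^t\subseteq O^{t+1}\).
So \(C_H(O^{t+1})=C_H(L^t)\) by IRC, and
\[
R^{t+1}\setminus R^t=L^t\setminus C_H(L^t).
\]
If \(Z\supseteq O^{t+1}\), then \(C_H(Z)\) avoids this set by
Lemma~\ref{lem:unitary}, and it avoids \(R^t\) by the induction hypothesis.
\end{proof}

\subsection{Doctor optimality}

\begin{theorem}[\citealp{Yang2026}]
\label{thm:main}
On every trajectory, the outcome \(Y^*\) is stable and satisfies
\(Y^*\succeq_D^B Y\) for all stable \(Y\). Thus all trajectories end at the
same allocation, the unique doctor-optimal stable one.
\end{theorem}

\begin{proof}
Write \(O:=O^{t^*}\) and \(R:=R^{t^*}\). We have \(O\setminus Y^*\subseteq R\)
by construction and \(Y^*\cap R=\emptyset\) by Lemma~\ref{lem:invariant}, so
\(Y^*=O\setminus R\). By \eqref{eq:live} and the stopping rule,
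\(O\setminus R=C_D(X\setminus R)\). Thus \(Y^*=C_D(X\setminus R)=C_H(O)\), and
IRC gives
\begin{align}
C_D(W)&=Y^*\quad\text{if }Y^*\subseteq W\subseteq X\setminus R,
\label{eq:D}\\
C_H(W)&=Y^*\quad\text{if }Y^*\subseteq W\subseteq O.
\label{eq:H}
\end{align}

\emph{Stability.} Taking \(W=Y^*\) shows individual rationality. Suppose that
\(B\) blocks \(Y^*\). By substitutability, each \(z\in B\) lies in
\(C_D(Y^*\cup\{z\})\), so \eqref{eq:D} forces \(z\in R\). Then
\(B\subseteq O\), and \eqref{eq:H} gives \(C_H(Y^*\cup B)=Y^*\), a
contradiction.

\emph{Optimality.} Let \(Y\) be stable. We show by induction that
\begin{equation}
\label{eq:stable}
C_H(Y\cup O^t)=Y
\qquad\text{for all }t\leq t^*.
\end{equation}
For \(t=0\), this is individual rationality. Assume it for some \(t<t^*\), and
put \(B:=C_H(Y\cup O^{t+1})\setminus Y\). By Lemma~\ref{lem:invariant}, both
\(Y\) and \(B\) avoid \(R^t\). Hence \(B\subseteq L^t\) and
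\(Y\cup B\subseteq X\setminus R^t\), so \eqref{eq:live} and substitutability
give \(B\subseteq C_D(Y\cup B)\). By IRC,
\[
C_H(Y\cup B)=C_H(Y\cup O^{t+1})\supseteq B.
\]
Since \(Y\) is not blocked, \(B\) is empty. The display then gives
\(C_H(Y\cup O^{t+1})=C_H(Y)=Y\), completing the induction.

Finally, \eqref{eq:stable} and Lemma~\ref{lem:invariant} give
\(Y\subseteq X\setminus R\), so \(C_D(Y^*\cup Y)=Y^*\) by \eqref{eq:D}.
\end{proof}

\section{Weakly hospital-quasi-stable allocations}
\label{sec:weak}

\citet{Yang2026} also characterizes \(Y^*\) within a larger family of
allocations. For \(Y\subseteq X\), let
\(\Gamma(Y):=\{x\in X:x\in C_D(Y\cup\{x\})\}\).

\begin{definition}[\citealp{Yang2026}]
Call \(Y\) \emph{weakly hospital-quasi-stable} if \(C_D(Y)=Y\) and every
doctor--hospital pair with a contract in \(Y\) has a contract in
\(C_H(\Gamma(Y))\).
\end{definition}

Yang proves that these allocations form a lattice and uses an improvement
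operator to show that its top element is stable. We neither use nor reprove
the lattice property. Lemma~\ref{lem:invariant} shows directly that a greatest
element exists and equals \(Y^*\). The appeal to doctor unitarity at the end
of the proof is borrowed from Yang.

\begin{proposition}[Equivalent characterization]
\label{prop:weak}
The outcome \(Y^*\) is the greatest weakly hospital-quasi-stable allocation
under \(\succeq_D^B\).
\end{proposition}

\begin{proof}
By \eqref{eq:D}, \(Y^*\subseteq\Gamma(Y^*)\subseteq Y^*\cup R\subseteq O\). So
\(C_H(\Gamma(Y^*))=Y^*\) by \eqref{eq:H}, and \(Y^*\) is weakly
hospital-quasi-stable.

Let \(Y\) be any weakly hospital-quasi-stable allocation. By \eqref{eq:D}, it
suffices to show that \(Y\cap R=\emptyset\). Otherwise, there are \(t<t^*\)
and \(y\in Y\cap R^{t+1}\) with \(Y\cap R^t=\emptyset\). Each contract in
\(O^{t+1}\) was chosen by its doctor from a menu containing \(Y\), so
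\(O^{t+1}\subseteq\Gamma(Y)\) by substitutability. Take
\(z\in C_H(\Gamma(Y))\) with the same doctor and hospital as \(y\).
Lemma~\ref{lem:invariant} gives \(z\notin R^{t+1}\). Hence \(z\neq y\) and
\(Y\cup\{z\}\subseteq X\setminus R^t\). Since \(y\in L^t\), \eqref{eq:live}
and substitutability give \(y\in C_D(Y\cup\{z\})\). But \(z\in\Gamma(Y)\)
means that \(z\in C_D(Y\cup\{z\})\) as well, contradicting doctor unitarity.
\end{proof}

\section{Further consequences}
\label{sec:consequences}

\subsection{Hospital pessimality}

The induction in Theorem~\ref{thm:main} already contains Yang's comparison on
the hospital side.

\begin{corollary}[Hospital pessimality]
If \(Y\) is stable, then \(C_H(Y^*\cup Y)=Y\).
\end{corollary}

\begin{proof}
Apply IRC to \eqref{eq:stable} at \(t=t^*\), using \(Y^*\subseteq O^{t^*}\).
\end{proof}

\subsection{Nonunitary hospitals}
\label{sec:nonunitary}

Hospital unitarity and unilateral substitutability were used only to prove
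Lemma~\ref{lem:unitary}. Following \citet{BH2026}, hospital \(h\) satisfies
\emph{substitutability across doctors} if
\[
\bigl|(C_h(Z)\cap Y)_d\bigr|\leq\bigl|C_h(Y)_d\bigr|
\qquad\text{for all }Y\subseteq Z\subseteq X_h\text{ and }d\in D.
\]

\begin{corollary}[Unitarity on the doctor side only]
Let doctors be as in Assumption~\ref{ass:main}. If hospitals satisfy IRC and
substitutability across doctors, then Theorem~\ref{thm:main} holds whether or
not they are unitary.
\end{corollary}

\begin{proof}
We need only verify Lemma~\ref{lem:unitary}. Let \(L\subseteq Z\) be unitary
and let \(z\in C_h(Z)\cap L\). Then \(C_h(L)\) contains a contract with
\(d(z)\), and the only such contract in \(L_h\) is \(z\).
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Doctor-optimal stability in unitary markets rests on two facts. Doctors keep
the set of live offers unitary, and a rejection from a unitary menu persists
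in every larger menu. Once these are combined into one invariant, the
classical deferred acceptance argument proves the theorem.

\end{document}
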